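# Integrable fermion models with correlated hopping for all type I quantum superalgebras

Claude

*Autonomous unpublished manuscript*

We construct in closed form an integrable fermion chain for each of the quantum superalgebras $U_q(gl(m|n))$ and $U_q(osp(2|2n))$. The Hamiltonian is hermitian, has three free parameters, and consists of an on-site interaction and correlated nearest neighbour hopping of clusters of particles. It comes from an explicit $R$-matrix without the difference property, for which we prove the Yang–Baxter equation in all ranks at once. The two-parameter $U_q(gl(2|1))$ electron model is a special case.

**PACS numbers:** 71.10.Fd, 75.10.Jm, 02.30.Ik

&nbsp;

Gould, Hibberd, Links and Zhang [1] showed that the two-parameter electron model of Bariev, Klümper and Zittartz [2] is the $q$-deformation of the supersymmetric $U$ model [3]. They used the four-dimensional modules of $U_q(gl(2|1))$, and pointed out that the type I quantum superalgebras should supply infinitely many such models. Their route to the Hamiltonian requires symmetry adapted bases for two sites, which soon becomes impractical as the rank grows.

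Parts of this programme have been carried out. The eigenvalues of the $U_q(gl(m|n))$ $R$-matrix are known [4], although the two-site projectors are not evaluated there. The Hamiltonian for $U_q(gl(3|1))$ was found in [5], and the explicit vertex weights of [6] cover the series $gl(1|n)$. By treating the representation label as a spectral parameter, Links [7] extended the $U$ model, and Zhang and Werry [8] obtained a $U_q(gl(2|1))$ model with imaginary pair hopping. Explicit $R$-matrices and fermion models of this kind in higher rank are left as an open problem in [8]. We know of no explicit Hamiltonian for general $gl(m|n)$ or general $osp(2|2n)$, even at $q=1$.

In this Letter we solve the problem for both series. The method builds on three earlier ideas: Derkachov's factorization of $R$-matrices [9], the commuting left and right hopping generators of bosonic zero range processes [10], and the splitting and merging maps of web calculus [11]. We first state the result.

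Let $q>0$, $[x]=(q^x-q^{-x})/(q-q^{-1})$, and let $g$ be one of the following superalgebras, with even part $g_0$.

- For $g=gl(m|n)$ the flavours are pairs $a=(r,s)$, $1\le r\le m$, $1\le s\le n$, in lexicographic order. They have weights $\delta_s-\varepsilon_r$.
- For $g=osp(2|2n)$ the flavours are $a=1,\dots,2n$, and $\bar a=2n+1-a$. For $a\le n$, the flavours $a$ and $\bar a$ have weights $\delta_a-\varepsilon_1$ and $-\delta_a-\varepsilon_1$.

The $\varepsilon_r,\delta_s$ are mutually orthogonal, with $(\varepsilon_r,\varepsilon_r)=1$ and $(\delta_s,\delta_s)=-1$. For weight vectors $x,y$ we write $(x,y)$ for the product of their weights. The quantum exterior algebra $F$ has generators $\theta_a$ and relations
$$\theta_a^2=0,\qquad \theta_b\theta_a=-q^{(\theta_a,\theta_b)}\theta_a\theta_b+X_{ab}\quad(a<b).\tag{1}$$
Here $X_{ab}=0$ except for
$$X_{(r,s),(r',s')}=(q-q^{-1})\theta_{rs'}\theta_{r's}\quad(r<r',\ s<s'),\qquad X_{a\bar a}=(1-q^2)\sum_{b=a+1}^n(-q)^{b-a}\theta_b\theta_{\bar b}.$$
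The ordered monomials form a basis of $F$ (see [11], with one index reversed, and [12]). We declare this basis orthonormal and identify it with the occupation basis of one lattice site, so that $1=|0\rangle$. The degree $N$ is the particle number, $\mathsf T$ denotes the transpose, and $\mu(x\otimes y)=xy$.

Under the action of $U_q(g_0)$ given below, $F$ is an orthogonal sum of inequivalent irreducible modules $F_\lambda$, with one-site projectors $P_\lambda$. Here $\lambda$ is a Young diagram with $N$ boxes.

- For $gl(m|n)$, $\lambda$ fits in an $m\times n$ rectangle, and $F_\lambda$ is generated by $\prod_{(r,s)\in\lambda}\theta_{rs}$.
- For $osp(2|2n)$, $\lambda$ fits in a $2\times n$ rectangle, and $F_\lambda$ has $sp(2n)$ highest weight $\delta_1+\dots+\delta_{\lambda_1-\lambda_2}$.

To the box in row $r$ and column $s$ we attach the number
$$\kappa(r,s)=r-s\quad\text{for }gl(m|n),\qquad \kappa(1,s)=1-s,\quad\kappa(2,s)=-n-s\quad\text{for }osp(2|2n).\tag{2}$$
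With products and inner sums running over boxes, define the one-site operators
$$G_\alpha=\sum_\lambda P_\lambda\prod_{\lambda}q^{-\kappa}[\alpha+\kappa],\qquad 
w=\sum_{\lambda\ne\emptyset}P_\lambda\prod_{\lambda\setminus(1,1)}q^{-\kappa}[\kappa],\qquad 
W=\sum_\lambda P_\lambda\sum_{\lambda}\frac{q^{\alpha+\kappa}+q^{-\alpha-\kappa}}{[\alpha+\kappa]}.\tag{3}$$
Let $\Gamma_\alpha=G_\alpha^{1/2}$, with the principal square root taken box by box. For a one-site operator $\Phi$ put
$$M(\Phi)=(I\otimes\mu)(I\otimes\Phi\otimes I)(\mu^{\mathsf T}\otimes I)=\sum_{x,y}\langle y|\Phi|x\rangle\,\mathsf R_x^{\mathsf T}\otimes\mathsf L_y.\tag{4}$$
The sum is over ordered monomials, and $\mathsf L_y,\mathsf R_x$ are left and right multiplication in $F$. Thus $M(\Phi)$ moves a cluster from one site to the next. Tensor products of operators are ungraded, and signs are written explicitly.

The Hamiltonian on a periodic lattice of length $L$ is
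$$H=-\sum_j\left(e^{i\varphi}J_{j,j+1}+h.c.\right)+\cos\varphi\sum_jW_j,\qquad 
J=(\Gamma_\alpha\otimes\Gamma_\alpha^{-1})\,M(w)\,(\Gamma_\alpha^{-1}\otimes\Gamma_\alpha).\tag{5}$$
Here $\varphi$ is real, and $\alpha$ is chosen so that all $\alpha+\kappa$ have the same sign. This means $\alpha>n-1$ or $\alpha<1-m$ for $gl(m|n)$, and $\alpha>2n$ or $\alpha<0$ for $osp(2|2n)$. In both ranges $J$ is a real matrix. Equivalently, $H=-\sum_j(e^{i\varphi}h_{j,j+1}+h.c.)$ with
$$h_{j,j+1}=J_{j,j+1}-\tfrac14(W_j+W_{j+1})+\tfrac14(q-q^{-1})(N_j-N_{j+1}).\tag{6}$$

We prove the following for every $g$ above and all such $q,\alpha,\varphi$.

**(i)** *$H$ commutes with a two-variable family of commuting transfer matrices, built from the explicit $R$-matrix (16).*

**(ii)** *This family yields commuting, linearly independent charges $Q_k^+$ and $Q_k^-$ for $1\le k<L/2$, whose densities act on $k+1$ consecutive sites. $H$ is a linear combination of $Q_1^+$ and $Q_1^-$.*

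**(iii)** *For $\varphi=0$ the open chain $-\sum_{j<L}(h_{j,j+1}+h.c.)$ is $U_q(g)$ invariant.*

In the proof we take $q\ne1$. The $P_\lambda$ and the final formulae are continuous in $q$, so the case $q=1$ follows as a limit.

We begin with the representation. Let $\theta_1$ be the first generator. The odd simple root $\nu_0$ is minus its weight. The even simple roots $\nu_i$ are $\varepsilon_{r+1}-\varepsilon_r$ and $\delta_s-\delta_{s+1}$ for $gl(m|n)$, and $\delta_s-\delta_{s+1}$ and $2\delta_n$ for $osp(2|2n)$. Let $k_i$ act on a vector of weight $\nu$ as $q^{(\nu_i,\nu)}$.

For $i\ne0$, let $f_i$ send $\theta_a$ to the generator whose weight is lower by $\nu_i$, or to zero if there is none, and let $e_i$ do the reverse. Put $e_0\theta_a=\delta_{a1}$. Extend these operators to products by
$$X(xy)=(Xx)(k_i^{1/2}y)\pm(k_i^{-1/2}x)(Xy),\tag{7}$$
where the sign is $(-1)^{\deg x}$ for $X=e_0$ and $+$ otherwise. A check in degree two shows that they preserve the relations (1). For $e_0$ one uses that no $X_{ab}$ contains $\theta_1$.

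For $i\neq0$ we have $e_i^{\mathsf T}=f_i$. Indeed, $f_i$ replaces a letter of an ordered monomial by its immediate successor, and (7) gives the reverse move the same coefficient. For the roots $\varepsilon_{r+1}-\varepsilon_r$ one first orders the letters by columns, which by (1) changes monomials only by signs. The $U_q(g_0)$-module $F$ has the classical character, so it has the classical decomposition [13] stated above, and the summands are orthogonal.

Now define
$$f_+y=\theta_1(k_0^{1/2}y),\qquad f_-y=(-1)^{\deg y}(k_0^{-1/2}y)\theta_1,\qquad f_0=\frac{q^\alpha f_+-q^{-\alpha}f_-}{q-q^{-1}}.\tag{8}$$
From (7) we get $f_+=e_0^{\mathsf T}$, $\{e_0,f_\pm\}=k_0^{\pm1}$, and $[e_i,f_\pm]=0$ for $i\ne0$. Transposition gives $[f_i,e_0]=0$. Hence the $e_i,f_i$ obey the Chevalley commutation relations with $K_0=q^\alpha k_0$ and $K_i=k_i$ for $i\ne0$. We write $V_\alpha$ for $F$ with this action, for any real $\alpha$.

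The key fact is
$$f_0\,G_\alpha=G_\alpha\,f_+ ,\tag{9}$$
a quantum fermionic analogue of the Faraut–Korányi norm formula [14]. To prove it, recall that the universal $R$-matrix of $U_q(g_0)$ gives an intertwiner $\Psi:F_{(1)}\otimes F\to F\otimes F_{(1)}$. It satisfies $\Psi(x\otimes y)=q^{(x,y)}y\otimes x$ whenever $x$ is a highest or $y$ a lowest weight vector [15]. Put $\mu'(x\otimes y)=(-1)^{\deg y}\mu\Psi(x\otimes y)$. Then
$$f_+y=\mu(\theta_1\otimes k_0^{1/2}y),\qquad f_-y=\mu'(\theta_1\otimes k_0^{1/2}y).$$
By the Pieri rule, $F_{(1)}\otimes F_\lambda$ is multiplicity free, and its only constituents occurring in $F$ are the $F_{\lambda\cup\square}$. So (9) follows if $\mu'=q^{-2\kappa(\square)}\mu$ on each of these. By Schur's lemma it suffices to test one vector with nonzero image.

For $gl(m|n)$ and $\square=(r,s)$, take $x=\theta_{m+1-r,\,n+1-s}$. Let $y$ be the product of the letters attached in the same way to the boxes of $\lambda$. Then $y$ and $xy$ are lowest weight vectors of $F_\lambda$ and $F_{\lambda\cup\square}$. When $x$ is moved through $y$, each term containing an $X_{ab}$ has degree $|\lambda|+1$ in the $|\lambda|$ letters of $y$. Reordering these letters produces no others, so such terms vanish. Therefore
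$$yx=(-1)^{\deg y}q^{(x,y)}xy,\qquad \mu'(x\otimes y)=q^{2(x,y)}xy.$$
Since $(x,y)=s-r=-\kappa(\square)$, this is the required ratio.

For $osp(2|2n)$ the same argument applies to $x=\theta_a$ and $y=\theta_{a+1}\cdots\theta_{2n}$. It gives the ratio $q^{2k}$ for the step $(k,0)\to(k+1,0)$, and $q^{2(n+s)}$ for the step $(n,s-1)\to(n,s)$. Both agree with (2). For the other steps we use the invariant
$$\omega=\sum_{b=1}^n(-q)^{b-1}\theta_b\theta_{\bar b}=\frac{\theta_1\theta_{2n}+\theta_{2n}\theta_1}{1-q^2}.$$
It commutes with $\theta_1$ and is therefore central. Since $(\theta_a,\omega)=2$, we have $\mu'(x\otimes\omega y)=q^2\omega\,\mu'(x\otimes y)$. Moreover $\omega^lF_{(k,0)}=F_{(k+l,l)}$ for $k+l\le n$. This is the Lefschetz decomposition at $q=1$, and so it holds for all but finitely many $q$. Adding a full column to $\lambda$ thus multiplies the ratio by $q^2$, in agreement with (2). This determines all the ratios, and the exceptional values of $q$ follow by continuity. So (9) is proved.

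The span of all words in $f_+$ and the even $f_i$ applied to $|0\rangle$ is stable under $\mathsf L_{\theta_1}$. By (7) it is then stable under every $\mathsf L_{\theta_a}$, so it equals $F$. Using (9) for the first statement and transposition for the second, we obtain:

- if $G_\alpha$ is invertible, the vectors $f_{i_1}\cdots f_{i_k}|0\rangle$ span $V_\alpha$;
- the functionals $\langle0|e_{i_1}\cdots e_{i_k}$ span the dual of $V_\alpha$.

For invertible $G_\alpha$, then, $V_\alpha$ is an irreducible highest weight module, in which the Serre relations hold automatically. It is the minimal typical $U_q(g)$-module of highest weight $\alpha\sum_r\varepsilon_r$.

The co-product is
$$\Delta(X)=X\otimes K_i^{1/2}+(-1)^{\delta_{i0}N}K_i^{-1/2}\otimes X,\qquad X=e_i,f_i.\tag{10}$$
With $Z_{\alpha\beta}=q^{\beta N/2}\otimes q^{-\alpha N/2}$, define
$$\begin{aligned}
\pi_{\alpha,\beta}&=\mu Z_{\alpha\beta}&&:V_\alpha\otimes V_\beta\to V_{\alpha+\beta},\\
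\iota_{\alpha,\beta}&=(G_\alpha\otimes G_\beta)\,\pi_{\alpha,\beta}^{\mathsf T}\,G_{\alpha+\beta}^{-1}&&:V_{\alpha+\beta}\to V_\alpha\otimes V_\beta.
\end{aligned}\tag{11}$$
Both maps are intertwiners. Conjugation by $Z_{\alpha\beta}$ removes $\alpha$ and $\beta$ from $\Delta(e_0)$, so for $\pi$ this follows from (7) for every generator except $f_0$. For $f_0$ we have
$$Z_{\alpha\beta}\Delta(f_0)Z_{\alpha\beta}^{-1}=q^\beta f_0\otimes k_0^{1/2}+q^{-\alpha}(-1)^Nk_0^{-1/2}\otimes f_0 .$$
Apply this to $x\otimes y$, insert (8) and multiply. The two terms with $\theta_1$ between $x$ and $y$ cancel, and the other two give $f_0(xy)$ in $V_{\alpha+\beta}$. By (9), the map $X\mapsto G_\alpha X^{\mathsf T}G_\alpha^{-1}$ interchanges $e_i$ and $f_i$ on $V_\alpha$, so $\iota$ is also an intertwiner. The associativity of $\mu$ makes $\pi$ associative, and hence $\iota$ co-associative.

We now split a piece off one site and merge it into its neighbour. On $V_\alpha\otimes V_\beta$ put
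$$S^+(u)=(I\otimes\pi_{u,\beta})(\iota_{\alpha-u,u}\otimes I),\qquad S^-(v)=(\pi_{\alpha,v}\otimes I)(I\otimes\iota_{v,\beta-v}).$$
These are intertwiners into $V_{\alpha-u}\otimes V_{\beta+u}$ and $V_{\alpha+v}\otimes V_{\beta-v}$ respectively. Explicitly,
$$\begin{aligned}
S^+(u)&=(q^{uN/2}G_{\alpha-u}\otimes I)\;M\big(q^{(\beta-\alpha+u)N/2}G_u\big)\;(G_\alpha^{-1}\otimes q^{-uN/2}),\\
S^-(v)&=(I\otimes q^{-vN/2}G_{\beta-v})\;M\big(q^{(\beta-\alpha-v)N/2}G_v\big)^{\mathsf T}(q^{vN/2}\otimes G_\beta^{-1}).
\end{aligned}\tag{12}$$
In a product, each factor carries the labels of the space on which it acts. Since $G_0=P_\emptyset$, we have $S^\pm(0)=I$. Each operator moves particles in one direction only, so
$$\begin{aligned}
S^+(u)(|0\rangle\otimes y)&=|0\rangle\otimes q^{-uN/2}y,&\quad (I\otimes\langle0|)S^+(u)&=q^{uN/2}G_{\alpha-u}G_\alpha^{-1}(I\otimes\langle0|),\\
S^-(v)(x\otimes|0\rangle)&=q^{vN/2}x\otimes|0\rangle,& (\langle0|\otimes I)S^-(v)&=q^{-vN/2}G_{\beta-v}G_\beta^{-1}(\langle0|\otimes I).
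\end{aligned}\tag{13}$$

We prove the next identities for generic labels. They extend by continuity to all labels at which both sides are defined. The tool is the following uniqueness principle.

*An intertwiner $Y$ between tensor products of modules $V_\alpha$ with generic labels is determined by its corner $(I\otimes\langle0|)\,Y\,(|0\rangle\otimes I)$, in which the first input site and the last output site are empty. The same holds with the two ends exchanged.*

Suppose the corner vanishes. Since $\langle0|f_i=0$, the kernel of $(I\otimes\langle0|)Y$ is stable under all the $f_i$. It contains every vector with first factor $|0\rangle$. By (10) and induction on $k$, it contains every vector with first factor $f_{i_1}\cdots f_{i_k}|0\rangle$, so it is the whole space. The image of $Y$ is thus killed by $I\otimes\langle0|$, and it is stable under the $e_i$. By the same induction it is killed by every $I\otimes\langle0|e_{i_1}\cdots e_{i_k}$. Hence $Y=0$. The proof with the ends exchanged is identical.

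The first consequence is the pair of braid relations
$$S^\pm_{12}(u)\,S^\pm_{23}(u+v)\,S^\pm_{12}(v)=S^\pm_{23}(v)\,S^\pm_{12}(u+v)\,S^\pm_{23}(u).\tag{14}$$
For the upper sign, (13) reduces both corners to operators on the middle site. If its initial label is $\beta$, they are
$$q^{-uN/2}\cdot q^{(u+v)N/2}\frac{G_{\beta-u}}{G_{\beta+v}}\cdot q^{-vN/2}\qquad\text{and}\qquad 
q^{vN/2}\frac{G_\beta}{G_{\beta+v}}\cdot q^{-(u+v)N/2}\cdot q^{uN/2}\frac{G_{\beta-u}}{G_\beta}.$$
These are equal because all the factors commute. For the lower sign, both opposite corners reduce in the same way to $G_{\beta-v}/G_{\beta+u}$.

The second consequence is that on $V_\alpha\otimes V_\beta$
$$S^-(v)S^+(u)=S^+(u)S^-(v)\qquad\text{if }u-v=\alpha-\beta.\tag{15}$$
Indeed, by (12) the corner of $S^-(v)$ on $V_\alpha\otimes V_\beta$ is $q^{(\beta-\alpha-v)N/2}G_v/G_\beta$. Together with (13), this gives the corners $G_v/G_{\beta+u}$ and $G_v/G_{\alpha+v}$ for the two sides, and $\beta+u=\alpha+v$. In addition, $S^+_{12}(u)$ commutes with $S^-_{23}(v)$ because $\pi$ is associative, and $S^-_{12}(v)$ commutes with $S^+_{23}(u)$ because $\iota$ is co-associative.

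Give each site a pair of parameters $\xi=(\xi^+,\xi^-)$ and the module $V_{\xi^+-\xi^-}$. Our $R$-matrix is
$$\check R(\xi_1,\xi_2)=S^-(\xi_1^--\xi_2^-)\,S^+(\xi_1^+-\xi_2^+).\tag{16}$$
The factor $S^+$ exchanges the two parameters $\xi^+$, and $S^-$ exchanges the two parameters $\xi^-$. We have just shown that exchanges of one kind satisfy the braid relation and commute with all exchanges of the other kind. Collecting the factors of each kind, we obtain the Yang–Baxter equation
$$\check R_{12}(\xi_2,\xi_3)\check R_{23}(\xi_1,\xi_3)\check R_{12}(\xi_1,\xi_2)=\check R_{23}(\xi_1,\xi_2)\check R_{12}(\xi_1,\xi_3)\check R_{23}(\xi_2,\xi_3).$$
Also $\check R(\xi,\xi)=I$.

To extract the Hamiltonian, change basis in each $V_\beta$ by $\Gamma_\beta$. Write $\check R(u,v)$ for (16) in the new bases, with $\xi_1=(\alpha+u,v)$ and $\xi_2=(\alpha,0)$. It is analytic near $u=v=0$, and (12) gives
$$\begin{aligned}
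\check R(u,0)&=(q^{uN/2}\Gamma_\alpha\otimes\Gamma_{\alpha+u}^{-1})\,M(G_u)\,(\Gamma_{\alpha+u}^{-1}\otimes q^{-uN/2}\Gamma_\alpha),\\
\check R(0,v)&=(\Gamma_\alpha^{-1}\otimes q^{-vN/2}\Gamma_{\alpha-v})\,M(G_v)^{\mathsf T}(q^{vN/2}\Gamma_{\alpha-v}\otimes\Gamma_\alpha^{-1}).
\end{aligned}$$
Put $\chi=2\ln q/(q-q^{-1})$. From (3), $\partial_uG_u|_{u=0}=\chi w$ and $\partial_\alpha\ln\Gamma_\alpha=\chi W/4$. Therefore
$$\partial_u\check R(0,0)=\chi h,\qquad \partial_v\check R(0,0)=\chi h^{\mathsf T}=\chi h^\dagger.\tag{17}$$
The operator $\check R(u,u)$ is an intertwiner of $V_\alpha\otimes V_\alpha$ with itself. Its derivative $\chi(h+h^\dagger)$ is therefore invariant, which proves (iii).

Let $R=\mathcal P\check R(u,v)$, where $\mathcal P$ is the graded permutation, and put
$$\tau(u,v)=\mathrm{str}_0\,R_{0L}\cdots R_{01}.$$
We use the standard facts of the graded inverse scattering method [16,17]. For a regular even solution of the Yang–Baxter equation, the $\tau(u,v)$ commute and $\tau(0,0)$ is the shift operator. For $k<L$, the $k$th logarithmic derivatives at $(0,0)$ have densities on $k+1$ consecutive sites, and for $k=1$ the densities are the derivatives of $\check R$.

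Let $Q_k^+$ and $Q_k^-$ be the $k$th logarithmic derivatives in $u$ and in $v$. By (17),
$$H=-\chi^{-1}\left(e^{i\varphi}Q_1^++e^{-i\varphi}Q_1^-\right),$$
which proves (i).

For independence, take a one-particle plane wave on which the shift has eigenvalue $z$. Contributions in which particles are moved at all $L$ vertices are of order $u^L$ or $v^L$. Summing the others by (12), we find that $\tau(0,0)^{-1}\tau(u,0)$ and $\tau(0,0)^{-1}\tau(0,v)$ act as
$$\frac{[\alpha]}{[\alpha+u]-[u]z}+O(u^L),\qquad \frac{[\alpha-v]+[v]z^{-1}}{[\alpha]}+O(v^L).$$
So $Q_k^\pm$ acts as a polynomial of degree exactly $k$ in $z^{\pm1}$. For $k<L/2$ these are linearly independent functions on the $L$th roots of unity. This completes the proof of (ii).

We can also compare (16) with [4]. Let $s$ be a vector of $V_0\otimes V_0$, of definite weight and degree $k$, that is killed by all the $e_i$. Then $s_{\alpha\beta}=Z_{\alpha\beta}^{-1}s$ has the same property in $V_\alpha\otimes V_\beta$. By the second half of the uniqueness argument, $I\otimes\langle0|$ and $\langle0|\otimes I$ map such vectors injectively to $g_0$ highest weight vectors of $F$. So $s$ is fixed up to scale by a diagram $\lambda$. Writing $G_\alpha(\lambda)$ for the eigenvalue of $G_\alpha$ on $F_\lambda$, we get from (13)
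$$S^+(u)s_{\alpha\beta}=q^{uk}\frac{G_{\alpha-u}(\lambda)}{G_\alpha(\lambda)}s_{\alpha-u,\beta+u},\qquad 
S^-(v)s_{\alpha\beta}=q^{-vk}\frac{G_{\beta-v}(\lambda)}{G_\beta(\lambda)}s_{\alpha+v,\beta-v}.$$
The corresponding eigenvalue of $\check R(u,u)$ is $\prod_\lambda[\alpha+\kappa-u]/[\alpha+\kappa+u]$. For $gl(m|n)$ this agrees with [4], so at $\varphi=0$ our chains are the ones anticipated in [1].

The hopping term has a simpler form. If $(\,\cdot\,)_k$ denotes the part of an operator that moves $k$ particles, then
$$M(w)=\sum_{k\ge1}\frac{k}{[k]}\,\big(\ln M(G_1)\big)_k.\tag{18}$$
The logarithm is a finite sum, since $M(G_1)-I$ is nilpotent.

To prove (18), note that $M(\Phi)M(\Phi')=M(\Phi*\Phi')$, where $\Phi*\Phi'=\mu(\Phi\otimes\Phi')\mu^{\mathsf T}$. The span of the $P_\lambda$ is the commutant of $U_q(g_0)$, so it is closed under $*$. By (1), reversing the order of the flavours defines an orthogonal anti-automorphism $\zeta$ of $F$. It interchanges the even raising and lowering operators and acts on weights by a Weyl group element, so it preserves each $F_\lambda$. On the span of the $P_\lambda$ we therefore have
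$$\Phi*\Phi'=\zeta(\Phi*\Phi')\zeta^{-1}=\Phi'*\Phi.$$

Next, $\pi_{u,v}\iota_{u,v}=I$ by irreducibility, which says that $G_{u+v}=(q^{vN}G_u)*(q^{-uN}G_v)$. Hence $d_k(u)=(\ln M(G_u))_k$ satisfies
$$d_k(u+v)=q^{kv}d_k(u)+q^{-ku}d_k(v).$$
Symmetry in $u$ and $v$ forces $d_k(u)=[ku]\,d_k(1)/[k]$. Differentiating at $u=0$ gives (18).

Since $\kappa(1,2)=-1$, the operator $G_1$ vanishes unless $\lambda$ has at most one column. Let $A=\sum_a\mathsf R_{\theta_a}^{\mathsf T}\otimes\mathsf L_{\theta_a}$ be the single particle hopping operator. For $osp(2|2n)$, using $\|\omega\|^2=q^{n-1}[n]$, we find
$$M(G_1)=I+A-q^2\,\mathsf R_\omega^{\mathsf T}\otimes\mathsf L_\omega .$$
In particular, at $q=1$ the hopping term in canonical fermions is
$$M(w)_{j,j+1}=\ln\Big(1+\sum_ac^\dagger_{j+1,a}c_{j,a}-p^\dagger_{j+1}p_j\Big),\qquad p^\dagger=\sum_{b=1}^n(-1)^{b-1}c_b^\dagger c^\dagger_{\bar b}.$$
The operators $\Gamma_\alpha$ and $W$ then depend on the particle number and on the number $\lambda_1-\lambda_2$ of unpaired particles.

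For $gl(m|n)$ at $q=1$, the operator $G_1$ in degree $k$ is the sum of all permutations of the $k$ indices $s$. Decomposing the permutations into cycles gives $M(G_1)=\exp\sum_k\mathrm{tr}B^k/k$, and so
$$M(w)_{j,j+1}=-\mathrm{tr}\ln(1-B),\qquad B_{ss'}=\sum_rc^\dagger_{j+1,rs}\,c_{j,rs'}.$$
For $m=2$ this describes electrons with $n$ orbitals per site. Then $\lambda=(N/2+S,\,N/2-S)$, where $S$ is the total spin of the site, so $W$ is an interaction of Hubbard–Hund type.

For $gl(1|n)$ and any $q$ we have $M(G_1)=I+A$, so that
$$M(w)=\sum_{k=1}^n\frac{(-1)^{k-1}}{[k]}A^k,\qquad 
A_{j,j+1}=\sum_ac^\dagger_{j+1,a}c_{j,a}\;q^{\sum_{b>a}n_{j,b}+\sum_{b<a}n_{j+1,b}}.$$
As a check, take $n=2$ and $\alpha>1$, with flavours $\uparrow,\downarrow$ labelled by $\sigma=\pm1$. The values of $G_\alpha$ for $N=0,1,2$ are $1$, $[\alpha]$ and $q[\alpha][\alpha-1]$. Make the substitution $c_{j\sigma}\to e^{ij\varphi}c_{j\sigma}$, which twists the boundary condition. Up to a chemical potential,
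$$\begin{aligned}
[\alpha]H={}&-\sum_{j,\sigma}(c^\dagger_{j\sigma}c_{j+1\sigma}+h.c.)\,e^{-\frac12(\eta-\sigma\gamma)n_{j,-\sigma}-\frac12(\eta+\sigma\gamma)n_{j+1,-\sigma}}\\
&+\sum_j\Big[Un_{j\uparrow}n_{j\downarrow}+\big(t\,c^\dagger_{j\uparrow}c^\dagger_{j\downarrow}c_{j+1\downarrow}c_{j+1\uparrow}+h.c.\big)\Big],
\end{aligned}$$
where $e^\gamma=q$, $e^{-\eta}=[\alpha]/[\alpha-1]$ and $t=e^{i\varphi}/[\alpha-1]$. The couplings satisfy
$$|t|^2=2e^{-\eta}(\cosh\eta-\cosh\gamma),\qquad U=2\,\mathrm{Re}\,t.$$
At $\varphi=0$ this is the model of [1,2], whose $\alpha$ is our $\alpha-1$. At $\varphi=\pi/2$ it is the model of [8]; for $q=1$ compare [7]. The ratio $U/|t|=2\cos\varphi$ shows that $\varphi$ is not merely a magnetic flux.

To conclude, we have found the $R$-matrix and a three-parameter hermitian Hamiltonian for the minimal typical modules of every $U_q(gl(m|n))$ and $U_q(osp(2|2n))$. Both are expressed through the product of the quantum exterior algebra and one-site operators, with no two-site projectors. The periodic chain has two independent conservation laws at each range up to half its length, and at $\varphi=0$ the open chain has quantum supersymmetry. The Bethe ansatz for these models and their integrable boundary terms are not treated here.
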